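\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\dO}{\delta\dot\Omega}
\newcommand{\di}{\delta\dot\imath}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\noindent{\bf\LARGE Measuring the Lense-Thirring effect independently of the Earth's time-varying quadrupole field}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The node combinations used to measure the Lense-Thirring effect cancel zonal harmonics, but not the tesseral and sectorial tides. We construct an observable from the nodes and inclinations of LAGEOS, LARES 2, LAGEOS II and LARES which cancels all five quadrupole coefficients and $J_4$, whatever their long-period time dependence. Barring exact resonances, it can also be made to cancel the drifts of all the even zonals and any finite list of tidal lines of any degree. In first-order orbit theory the remaining gravitational bias is below $0.003\%$ for zonal errors of $2\times10^{-11}$. The budget of the LAGEOS--LARES 2 experiment allots $0.1\%$ to the zonals and $0.1\%$ to the tides. Secular non-gravitational errors are not reduced, and the cost in measurement noise is discussed.
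\end{abstract}

\section{Introduction}

According to general relativity, a body with spin $S$ drags the node $\Omega$ of an orbit of semimajor axis $a$ and eccentricity $e$ at the rate
\begin{equation}
w=\frac{2GS}{c^2a^3(1-e^2)^{3/2}},
\end{equation}
and leaves the inclination $i$ unchanged (Lense and Thirring 1918). For the LAGEOS satellites $w$ is about 31 milliarcseconds per year (mas yr$^{-1}$). The measured quantity is a factor $\mu$ multiplying $w$, equal to 1 in Einstein's theory.

Errors in the even zonal harmonics $J_\ell$ mimic this precession. They can be suppressed by using supplementary inclinations (Ciufolini 1986) or by combining several orbital elements (Ciufolini 1996). Iorio (2004) assessed these methods. He found a gravitational error of 4--6\% for the LAGEOS--LAGEOS II nodes, 1.6--2\% for a four-node combination with Ajisai and Jason-1, and less than 1\% with a low LARES. The actual LARES gave a 2\% test (Ciufolini et al. 2019). The best result to date comes from LAGEOS and the supplementary LARES 2, with a reported uncertainty of about 0.2\% (Ciufolini et al. 2026). We compare with the itemized budget published for that mission (Ciufolini et al. 2017), which has the same total. Its two gravitational entries are $0.1\%$ for the even zonals and $0.1\%$ for the non-zonal harmonics and tides.

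The second entry is of a different nature from the first. The combinations do not cancel tesseral and sectorial tides such as $K_1$, $K_2$ and $S_2$ (Pavlis and Iorio 2002; Iorio 2005). These are modelled, fitted or averaged, which presupposes that their spectrum is known. Inclinations are a natural source of further information. They have long served to determine tides (Lambeck et al. 1974), and their residuals have been used to correct the nodes for inclination errors (Ciufolini et al. 1997). The closest attempt at a cancellation that we know is by Iorio (2018), who combined the node and inclination of one proposed satellite so as to remove $K_1$. That combination removes the Lense-Thirring signal as well.

In this paper we show that the obstacle disappears if the inclinations of four existing satellites are used with coefficients that depend on the nodes. Section 2 sets up the error model and exhibits a bias of the present tests which does not decrease with time. Section 3 gives the new observable and proves its properties. Section 4 bounds the remaining zonal error, and Section 5 treats the errors which are not removed. Our improvement concerns the systematic error of gravitational origin. We analyze no data and claim no new value or total uncertainty for $\mu$.

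\section{The node-only tests}

We number the satellites as in Table 1 and write
\[
z=\cos i,\quad s=\sin i,\quad p=a(1-e^2),\quad \kappa=n(R/p)^2,
\]
where $n$ is the mean motion and $R=6378.137$ km. As usual (Kaula 1966), perturbations are averaged over a revolution and evaluated to first order on ellipses with fixed $a,e,i$ and uniformly precessing nodes.

\begin{table}[h]
\centering
\begin{tabular}{clllll}
\hline
$j$ & Satellite & $a$ (km) & $e$ & $i$ (deg) & $\dot\Omega$ (deg/day)\\
\hline
1 & LAGEOS & 12270.0207 & 0.00403 & 109.8469 & $+0.343$\\
2 & LARES 2 & 12266.1359 & 0.00027 & 70.1615 & $-0.343$\\
3 & LAGEOS II & 12163 & 0.0135 & 52.64 & $-0.632$\\
4 & LARES & 7821 & 0.0008 & 69.5 & $-1.71$\\
\hline
\end{tabular}
\caption{Mean elements, as listed by Iorio (2025) for $j=1,2$ and by Ciufolini et al. (2019) for $j=3,4$, with the nodal rates due to $J_2$.}
\end{table}

Any error in the Earth's degree-two potential has the form $GMR^2\,\vv x\cdot Q(t)\vv x/r^5$, with $Q$ symmetric and traceless. In non-rotating equatorial axes put
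\[
Q_{33}=-\delta J_2,\qquad \vv q=\bigl(Q_{13},\,Q_{23},\,-Q_{12},\,\tfrac12(Q_{11}-Q_{22})\bigr).
\]
Let $\vv h=(s\sin\Omega,-s\cos\Omega,z)$ be the orbit normal and $L=na^2\sqrt{1-e^2}$. The orbital average of $\vv x\vv x^{\rm T}/r^5$ is $(1-\vv h\vv h^{\rm T})/[2a^3(1-e^2)^{3/2}]$. The averaged disturbing function is therefore $\mathcal R=-\frac12\kappa L\,\vv h\cdot Q\vv h$, where
\[
\vv h\cdot Q\vv h=\tfrac12(3z^2-1)Q_{33}+2sz(q_1\sin\Omega-q_2\cos\Omega)+s^2(q_3\sin2\Omega-q_4\cos2\Omega).
\]
By the Lagrange equations $\dot\Omega=(Ls)^{-1}\partial_i\mathcal R$ and $di/dt=-(Ls)^{-1}\partial_\Omega\mathcal R$, the non-zonal part contributes $\vv g_j\cdot\vv q$ to the node rate of satellite $j$ and $\vv r_j\cdot\vv q$ to its inclination rate. With $u=\cos2i/s$,
\begin{align}
\vv g_j&=\kappa_j\,(-u_j\sin\Omega_j,\ u_j\cos\Omega_j,\ -z_j\sin2\Omega_j,\ z_j\cos2\Omega_j),\label{g}\\
\vv r_j&=\kappa_j\,(z_j\cos\Omega_j,\ z_j\sin\Omega_j,\ s_j\cos2\Omega_j,\ s_j\sin2\Omega_j).\label{r}
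\end{align}
No expansion in $e$ is involved. An even zonal gives no secular inclination rate. It gives the secular node rate $\kappa zF_\ell J_\ell$, where
\begin{equation}
F_\ell=P_\ell(0)\,\rho_\ell\,\frac{P_\ell'(z)}{z},\qquad
\rho_\ell=\Bigl(\frac Rp\Bigr)^{\ell-2}\frac1{2\pi}\int_0^{2\pi}(1+e\cos v)^{\ell-1}dv,\label{F}
\end{equation}
and $P_\ell$ is the Legendre polynomial. In particular $F_2=-3/2$ for every orbit.

By a residual we mean the observed rate of a mean element minus its modelled rate. The model omits frame dragging and is evaluated at the observed elements, as in a short-arc analysis, so it already contains the $J_2$ response of the node to a true change of inclination. Our error model is
\begin{align}
\dO_j&=\mu w_j+\vv g_j\cdot\vv q(t)+\kappa_jz_j\sum_{\ell\ {\rm even}}F_{\ell j}\,\delta J_\ell(t)+A_j(t)+d_j,\label{mO}\\
\di_j&=\vv r_j\cdot\vv q(t)+B_j(t).\label{mi}
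\end{align}
Here $\vv q(t)$ and $\delta J_\ell(t)$ are arbitrary bounded functions, subject only to the validity of orbit averaging. The constants $d_j$ are secular nodal errors of non-gravitational or observational origin.

The terms $A_j$ and $B_j$ collect the remaining periodic effects. We fix a finite list $\mathcal C$ of pairs $(m,f)$, with $m\geq0$ an integer and $f$ a real frequency. Then $A_j$ and $B_j$ are linear combinations of
\[
\cos(m\Omega_j+ft),\quad\sin(m\Omega_j+ft),\qquad (m,f)\in\mathcal C,
\]
and $B_j$ may also contain a constant. The amplitudes are unknown and independent for each element of each satellite. A single pair thus covers the given argument at all degrees at once. Terms depending on the perigees, and periodic radiation forces, can be listed in the same way.

Consider now the sum of the nodes of LAGEOS and LARES 2, whose relativistic slope is $61.4$ mas yr$^{-1}$, and take
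\[
\vv q=q_0\,(-\sin\Omega_1,\cos\Omega_1,0,0).
\]
By Eq.~(\ref{g}) this field gives LAGEOS the constant node rate $\kappa_1u_1q_0$. On LARES 2 it gives a rate proportional to $\cos(\Omega_1-\Omega_2)$, whose period of 525 days is that of the $K_2$ perturbation. Once this oscillation is fitted or averaged out, a spurious trend remains, however long the data span.

A normalized $(2,1)$ coefficient of amplitude $10^{-13}$ corresponds to $q_0=\frac12\sqrt{15}\times10^{-13}$. Since $\kappa_1=8.17\times10^{11}$ mas yr$^{-1}$ and $|u_1|=0.818$, the trend is $0.13$ mas yr$^{-1}$, or $0.2\%$ of the signal. For comparison, the solid $K_1$ tide moves the node of LARES 2 by 1761 mas with a period of 1050 days (Gurzadyan et al. 2025), a rate of about $3850$ mas yr$^{-1}$. A resonant sideband of $K_1$ with relative amplitude $3\times10^{-5}$ would therefore use up the whole error budget. We do not assert that one exists, but the sum of the nodes cannot exclude it.

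\section{A node-inclination combination}

We start from the $J_2$--$J_4$-free combination of the three high nodes,
\begin{equation}
Y=\sum_{j=1}^3k_j\,\dO_j,\qquad k_1=1,\quad k_2=-(1-\epsilon)\frac{\kappa_1z_1}{\kappa_2z_2},\quad k_3=-\epsilon\,\frac{\kappa_1z_1}{\kappa_3z_3},
\end{equation}
where $\epsilon=(F_{41}-F_{42})/(F_{43}-F_{42})$. This step is not new. It is the method of Ciufolini (1996), whose use with a supplementary satellite goes back to Iorio et al. (2002). The relativistic slope of $Y$ is $W=\sum k_jw_j$, and the coefficient of $\delta J_\ell$ in $Y$ is
\begin{equation}
K_\ell=\kappa_1z_1\bigl[(F_{\ell1}-F_{\ell2})-\epsilon(F_{\ell3}-F_{\ell2})\bigr],\qquad K_2=K_4=0.\label{K}
\end{equation}
Put $\vv g=\sum k_j\vv g_j$. The observable we propose is the $5\times5$ determinant
\begin{equation}
X(t)=\det\begin{pmatrix}Y&\vv g\\ \di_1&\vv r_1\\ \di_2&\vv r_2\\ \di_3&\vv r_3\\ \di_4&\vv r_4\end{pmatrix}=D\,Y+\sum_{j=1}^4\beta_j\,\di_j.\label{X}
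\end{equation}
The cofactors $D=\det(\vv r_1,\dots,\vv r_4)$ and $\beta_j$ are known trigonometric polynomials in the nodes. We never divide by $D(t)$, so its zeros cause no singularity. The node of the low satellite LARES is not used.

\begin{lemma}
For the orbits of Table 1, neither $D(t)$ nor $\beta_4(t)$ vanishes identically.
\end{lemma}

\begin{proof}
Put $E_j=\exp({\rm i}\Omega_j)$. One constant invertible operation on the columns turns the rows into
\begin{align*}
\vv r_j&\to\kappa_j\,(z_jE_j,\ z_jE_j^{-1},\ s_jE_j^2,\ s_jE_j^{-2}),\\
\vv g_j&\to{\rm i}\kappa_j\,(u_jE_j,\ -u_jE_j^{-1},\ z_jE_j^2,\ -z_jE_j^{-2}).
\end{align*}
Each term of a $4\times4$ determinant distributes the exponents $2,1,-1,-2$ among the rows. Since $\dot\Omega_1>\dot\Omega_2>\dot\Omega_3>\dot\Omega_4$, the highest frequency in $D$ belongs to the single term $E_1^2E_2E_3^{-1}E_4^{-2}$. Its coefficient is a nonzero multiple of $s_1z_2z_3s_4\neq0$.

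Up to sign, $\beta_4=\sum_jk_j\det(\vv g_j,\vv r_1,\vv r_2,\vv r_3)$. The highest possible frequencies of the three summands are
\[
3\dot\Omega_1-\dot\Omega_2-2\dot\Omega_3,\qquad 2\dot\Omega_1-2\dot\Omega_3,\qquad 2\dot\Omega_1+\dot\Omega_2-3\dot\Omega_3,
\]
that is, $2.6$, $1.9$ and $2.2$ deg/day. The first is attained only by the two terms which give the exponents 1 and 2 to the rows $\vv g_1$ and $\vv r_1$. Their total coefficient is a nonzero multiple of $(u_1s_1-z_1^2)z_2s_3=-s_1^2z_2s_3\neq0$.
\end{proof}

\begin{proposition}
At every instant $X$ is independent of $\vv q(t)$, $\delta J_2(t)$ and $\delta J_4(t)$, while the coefficient of $\mu$ does not vanish identically. Explicitly, with $A=\sum k_jA_j$ and $d=\sum k_jd_j$,
\begin{equation}
X=D\Bigl[\mu W+\sum_{\ell\geq6}K_\ell\,\delta J_\ell(t)+d\Bigr]+DA+\sum_{j=1}^4\beta_jB_j.\label{Xexp}
\end{equation}
\end{proposition}

\begin{proof}
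By Eqs.~(\ref{mO}) and (\ref{mi}), $\vv q$ adds to the first column of Eq.~(\ref{X}) a linear combination of the other four. This does not change the determinant. The rest follows from Eq.~(\ref{K}) and the Lemma.
\end{proof}

Thus every degree-two tide drops out, solid, oceanic or atmospheric, whether or not its amplitude is stationary. So does an error in the orientation of the Earth's bulge, and so does any relativistic imprint on the degree-two coefficients or on $J_4$ in the reference model. The fourth inclination is necessary. Wherever $\beta_4\neq0$, the rows $\vv g,\vv r_1,\vv r_2,\vv r_3$ are independent, and no combination of $Y,\di_1,\di_2,\di_3$ is free of $\vv q$.

It remains to remove the last two terms of Eq.~(\ref{Xexp}), which contain the tides of higher degree. This requires proof, because the oscillating cofactors could turn a periodic perturbation into a copy of the signal $D(t)$.

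\begin{theorem}
Suppose that no listed line is secular on the three nodes, that is,
\begin{equation}
m\dot\Omega_j+f\neq0\qquad\text{for }(m,f)\in\mathcal C,\ j=1,2,3.\label{nonres}
\end{equation}
Suppose also that $\dot\Omega_4$ avoids a certain finite set, determined by $\mathcal C$ and $\dot\Omega_1,\dot\Omega_2,\dot\Omega_3$. Then for every time span $T>0$ there is a smooth weight $\lambda(t)$, vanishing at $0$ and $T$, with
\begin{equation}
\int_0^T\lambda D\,dt=1,\qquad\int_0^T(t-T/2)\,\lambda D\,dt=0,\label{norm}
\end{equation}
such that $\hat\mu=W^{-1}\int_0^T\lambda X\,dt$ satisfies
\begin{equation}
\hat\mu-\mu=\frac1W\sum_{\ell\geq6}K_\ell\int_0^T\lambda D\,\delta J_\ell\,dt+\frac dW\label{main}
\end{equation}
for all $\vv q(t)$, $\delta J_2(t)$, $\delta J_4(t)$, $A_j$ and $B_j$. As $T\to\infty$, both $\lambda$ and $\dot\lambda$ are uniformly $O(1/T)$.
\end{theorem}

\begin{proof}
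Let $V$ be the finite-dimensional space of all the functions $DA+\sum\beta_jB_j$ allowed by $\mathcal C$.

\emph{Step 1: $D\notin V$.} Suppose the contrary. Then, for some admissible $A$ and $B_j$, the determinant (\ref{X}) with first column $(A-1,B_1,\dots,B_4)$ vanishes for all $t$.

The node $\Omega_4$ enters only its last row. Replace it there by a free angle $\theta$. The determinant becomes
\[
H(t,\theta)=\sum_{|l|\leq N}H_l(t)\exp({\rm i}l\theta),
\]
where $N$ is the larger of 2 and the highest order in $\mathcal C$. The $H_l$ are trigonometric polynomials. Their frequencies lie in a finite set $\Lambda$ which depends only on $\mathcal C$ and the first three nodal rates. The values of $\dot\Omega_4$ to be avoided are
\[
(f'-f'')/l,\qquad f',f''\in\Lambda,\quad 1\leq|l|\leq2N.
\]
For any other value, the terms of $H(t,\Omega_4(t))$ with different $l$ have no frequency in common. Hence every $H_l$ vanishes, and $H(t,\theta)=0$ for all $t$ and $\theta$.

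By the Lemma the zeros of $\beta_4$ are isolated. Away from them there is a unique $\vv q^*(t)$, independent of $\theta$, with
\begin{equation}
\vv g\cdot\vv q^*=A-1,\qquad\vv r_j\cdot\vv q^*=B_j\quad(j=1,2,3).\label{qstar}
\end{equation}
Subtracting the corresponding combination of columns from the first column gives
\[
0=H(t,\theta)=\beta_4(t)\,\bigl[B_4(t,\theta)-\vv r_4(\theta)\cdot\vv q^*(t)\bigr].
\]
Compare the first and second harmonics in $\theta$, using $z_4s_4\neq0$. We find that $q_1^*-{\rm i}q_2^*$ is a linear combination of the $\exp({\rm i}ft)$ with $(1,f)\in\mathcal C$. Likewise $q_3^*-{\rm i}q_4^*$ is a combination of those with $(2,f)\in\mathcal C$.

By Eq.~(\ref{g}), $\vv g\cdot\vv q^*$ is then a trigonometric polynomial whose frequencies are among the $\pm(m\dot\Omega_j+f)$ with $j\leq3$. By Eq.~(\ref{nonres}) its long-time mean is zero, and so is that of $A$. The first of Eqs.~(\ref{qstar}) extends to all $t$ by continuity, and its mean reads $0=-1$. This contradiction proves that $D\notin V$.

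\emph{Step 2: the weight.} Enlarge $V$ to $V_T$ by adding the function $(t/T-\frac12)D$. This function is unbounded on the real line, whereas $D$ and the elements of $V$ are bounded, so $D\notin V_T$. All these functions are analytic, and the same therefore holds for their restrictions to $[0,T]$.

Put $\psi=\sin^2(\pi t/T)$. Let $D_\perp\neq0$ be the component of $D$ orthogonal to $V_T$ in the scalar product $T^{-1}\int_0^T\psi\,v\,v'\,dt$, and set
\begin{equation}
\lambda=\frac{\psi D_\perp}{\int_0^T\psi D_\perp^2\,dt}.\label{lambda}
\end{equation}
Then $\int\lambda D\,dt=1$, and $\int\lambda v\,dt=0$ for every $v\in V_T$. This gives Eq.~(\ref{norm}). Integrating Eq.~(\ref{Xexp}) against $\lambda$ gives Eq.~(\ref{main}).

\emph{Step 3: long spans.} Take the Gram matrix of $D$, a fixed basis of $V$, and $(t/T-\frac12)D$. By the Riemann--Lebesgue lemma it converges as $T\to\infty$. In the limit the last function has positive norm and is orthogonal to the others. The scalar products of the others become one half of their long-time mean products, which form a positive definite matrix by Step 1. So the coefficients of $D_\perp$ stay bounded and its norm stays away from zero. The estimates for $\lambda$ and $\dot\lambda$ follow from Eq.~(\ref{lambda}).
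\end{proof}

The condition on $\dot\Omega_4$ is only sufficient. For a given list, what is needed is $D_\perp\neq0$, and this is checked in the course of the least-squares projection that produces $\lambda$. The Proposition needs no such condition.

\section{The impact of the remaining even zonal harmonics}

Table 2 follows from Eq.~(\ref{F}) and Table 1. It gives
\[
\epsilon=1.088\times10^{-3},\qquad k_2=0.9982,\qquad k_3=5.9\times10^{-4}.
\]
With $w_1,w_2,w_3=30.68,\ 30.71,\ 31.50$ mas yr$^{-1}$ we have $W=61.35$ mas yr$^{-1}$ and $|\kappa_1z_1|/W=4.52\times10^9$.

\begin{table}[h]
\centering
\begin{tabular}{rlrl}
\hline
$\ell$ & $F_{\ell1}-F_{\ell2}$ & $F_{\ell3}-F_{\ell2}$ & $K_\ell/\kappa_1z_1$\\
\hline
4 & $4.866\times10^{-4}$ & $0.4471$ & 0\\
6 & $2.588\times10^{-4}$ & $0.2166$ & $2.3\times10^{-5}$\\
8 & $6.6\times10^{-5}$ & $0.0303$ & $3.3\times10^{-5}$\\
10 & $2.5\times10^{-6}$ & $-0.0094$ & $1.3\times10^{-5}$\\
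\hline
\end{tabular}
\caption{Sensitivity to the first even zonals.}
\end{table}

We bound all the degrees $\ell\geq12$ together, so that no truncation is needed. For these degrees $|P_\ell(0)|\leq0.2256$. For the three high satellites,
\[
\rho_\ell\leq(1+e)\Bigl[\frac{R}{a(1-e)}\Bigr]^{\ell-2}\leq1.014\,(0.532)^{\ell-2}.
\]
The average in Eq.~(\ref{F}) increases with $e$ and lies between 1 and $\exp(\ell^2e^2/4)$. Since $\ln(p_1/p_2)<3.01\times10^{-4}$,
\[
|\ln(\rho_{\ell1}/\rho_{\ell2})|\leq\max\bigl(3.01\times10^{-4}\,\ell,\ \ell^2e_1^2/4\bigr)\leq2.6\times10^{-5}\,\ell^2 .
\]
Let $\Pi(z)=P_\ell'(z)/z$, an even function. Bernstein's inequality gives $|P_\ell'|\leq\ell/s$, and Legendre's equation then gives $|P_\ell''|\leq[\ell(\ell+1)+2|z|\ell/s]/s^2$. On the interval from $z_2$ to $|z_1|$, whose length is $1.38\times10^{-4}$, it follows that $|\Pi|\leq3.14\,\ell$ and $|\Pi'|\leq4.6\,\ell^2$. At $z_3$ we have $|\Pi|\leq2.08\,\ell$. Inserting these bounds in Eq.~(\ref{K}),
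\begin{align*}
\Bigl|\frac{K_\ell}{\kappa_1z_1}\Bigr|&\leq0.229\,(0.532)^{\ell-2}\bigl[8.17\times10^{-5}\ell^3+6.35\times10^{-4}\ell^2+5.69\times10^{-3}\ell\bigr]\\
&\leq4\times10^{-5}\,\ell^3\,(0.532)^{\ell-2}.
\end{align*}
The last expression is $1.26\times10^{-4}$ at $\ell=12$, and the ratio of successive even terms is below $0.45$. The tail is therefore less than $2.3\times10^{-4}$. Adding Table 2,
\begin{equation}
\frac1W\sum_{\ell\geq6}|K_\ell|<1.4\times10^6.
\end{equation}

Let the zonal errors with $\ell\geq6$ consist of offsets at mid-span, at most $\delta J$ in size, and of arbitrary linear drifts. By Eq.~(\ref{norm}) the drifts cancel, so the bias from the $\dot J_\ell$ stressed by Iorio (2004) is absent at every degree. The entire gravitational bias in Eq.~(\ref{main}) then obeys
\begin{equation}
|\delta\mu|_{\rm grav}<1.4\times10^6\,\delta J,\qquad\text{i.e.}\qquad|\delta\mu|_{\rm grav}<0.003\%\ \text{ for }\ \delta J=2\times10^{-11}.\label{bound}
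\end{equation}
This is a linear sum of absolute values and uses no covariance matrix. Any further variation of these zonals, of amplitude $\delta J'$, adds at most $1.4\times10^6\,\delta J'\int|\lambda D|\,dt$. By the Theorem this integral stays bounded as $T$ grows.

The adopted $\delta J$ is pessimistic even by the standards of 2004. By Table 2, the same error on each $J_\ell$ with $\ell\geq4$ gives the LAGEOS--LAGEOS II combination a linear-sum bias of $4.1\times10^9\,\delta J=8\%$. Iorio (2004) obtained 4--6\% from the early GRACE models.

The bound (\ref{bound}) is more than thirty times smaller than either gravitational entry of the LARES 2 budget. The smallness of the $K_\ell$ is owed to the supplementary orbit and to the known three-node coefficients. What is new is that this suppression is retained while the tidal entry, within the model (\ref{mO})--(\ref{mi}), is reduced to zero. The field of Section 2, which shifts the sum of the nodes by $0.2\%$, does not shift $\hat\mu$ at all.

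\section{The non-gravitational and measurement errors}

The last term of Eq.~(\ref{main}) is $(d_1+0.9982\,d_2+0.0006\,d_3)/W$, practically the same as for the sum of the nodes. Secular thermal forces and constant biases in the measured inclinations (see Iorio 2025) thus act as they do in the present test. No use of these residuals can remove them in general, since $d_j\propto w_j$ is indistinguishable from the signal.

Suppose now that the measured nodes and inclinations carry independent white errors $\xi_j$ and $\zeta_j$, with spectral densities $\mathcal N_\Omega$ and $\mathcal N_i$. They add $\dot\zeta_j$ to $\di_j$. They add $\dot\xi_j+\dot\Omega_j\tan i_j\,\zeta_j$ to $\dO_j$, because the modelled $J_2$ rate depends on the measured inclination. Integrating by parts, with $k_4=0$,
\begin{equation}
\sigma_\mu^2=\frac1{W^2}\sum_{j=1}^4\int_0^T\Bigl\{\mathcal N_\Omega k_j^2\Bigl[\frac{d(\lambda D)}{dt}\Bigr]^2+\mathcal N_i\Bigl[\frac{d(\lambda\beta_j)}{dt}-k_j\dot\Omega_j\tan i_j\,\lambda D\Bigr]^2\Bigr\}dt.\label{noise}
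\end{equation}
By the Theorem, $\sigma_\mu=O(T^{-1/2})$. A bias which does not decrease with time has been exchanged for a noise which does.

The cost can be found in closed form for a partial version of the method, which needs only LAGEOS and LARES 2. Take them as exactly supplementary, with $\dot\Omega_1=-\dot\Omega_2=\nu$, and put $\Delta=\Omega_1-\Omega_2$. Consider
\begin{equation}
X_2=(1-\cos\Delta)(\dO_1+\dO_2)+\gamma\sin\Delta\,(\di_1+\di_2),\qquad\gamma=2\cot2i_2=-2.41.
\end{equation}
Let $b=q_2\cos\bar\Omega-q_1\sin\bar\Omega$, where $\bar\Omega=(\Omega_1+\Omega_2)/2$. By Eqs.~(\ref{g}) and (\ref{r}), the tesseral field contributes $2\kappa u_2b\cos(\Delta/2)$ to the sum of the node rates and $-2\kappa z_2b\sin(\Delta/2)$ to the sum of the inclination rates. Since $\gamma=u_2/z_2$, the two cancel in $X_2$. Hence $X_2$ is free of all the even zonals and of the whole degree-two tesseral band, including $K_1$, for any time dependence. Unlike $X$, it does not remove the sectorial field, and indeed enhances it.

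Average $X_2$ over one nodal period $T=2\pi/\nu$, starting at $\Delta=0$. Put $\mathcal N_\Omega=\mathcal N_i=\mathcal N$ and $\tau=\tan i_2=2.77$. In units of $2\mathcal N\nu^2/(W^2T)$, the integration by parts used above gives the variance
\[
2+\tau^2+\tfrac12(\tau-2\gamma)^2=38.5.
\]
A straight-line fit to the summed nodes weights the rates by $6t(T-t)/T^3$ and gives $3/\pi^2+\frac65\tau^2=9.5$. The noise is therefore doubled.

For the full observable we have not evaluated Eq.~(\ref{noise}). Its weights oscillate faster, so a larger factor must be expected, especially if listed frequencies lie close to the excluded resonances. These weights may also amplify effects outside the model, such as unlisted lines, irregular non-zonal variations of higher degree, or irregular radiation forces. Finally, the real inclinations oscillate slightly under lunisolar forces. The Proposition still holds when the coefficients are formed from the current elements, but the figure in Eq.~(\ref{bound}) refers to Table 1 and must be recomputed for the span analyzed.

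We have therefore not shown that today's data would give a total error below $0.2\%$. We have shown that, with satellites already in orbit, neither the Earth's quadrupole field nor a finite non-resonant list of tides need contribute to it.

\section*{References}
{\small\setlength{\parindent}{0pt}
Ciufolini I 1986 \emph{Phys. Rev. Lett.} {\bf 56} 278

Ciufolini I 1996 \emph{Nuovo Cimento A} {\bf 109} 1709

Ciufolini I et al. 1997 Detection of Lense-Thirring effect due to Earth's spin, arXiv:gr-qc/9704065

Ciufolini I et al. 2017 \emph{Eur. Phys. J. Plus} {\bf 132} 336, arXiv:1910.13818

Ciufolini I et al. 2019 \emph{Eur. Phys. J. C} {\bf 79} 872, arXiv:1910.09908

Ciufolini I et al. 2026 \emph{Nature} {\bf 655} 332

Gurzadyan V G et al. 2025 On the Earth's tidal perturbations. II. LARES 2 satellite, arXiv:2506.10310

Iorio L 2004 The challenge to reliably measure the general relativistic Lense-Thirring effect with a few percent accuracy, arXiv preprint, December 2004

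Iorio L 2005 On the impossibility of using certain existing spacecraft for the measurement of the Lense-Thirring effect in the terrestrial gravitational field, arXiv:gr-qc/0508012

Iorio L 2018 Measuring general relativistic dragging effects in the Earth's gravitational field with ELXIS: a proposal, arXiv:1809.06119

Iorio L 2025 \emph{Eur. Phys. J. C} {\bf 85} 255, arXiv:2503.07264

Iorio L, Lucchesi D M and Ciufolini I 2002 \emph{Class. Quantum Grav.} {\bf 19} 4311

Kaula W M 1966 \emph{Theory of Satellite Geodesy} (Waltham: Blaisdell)

Lambeck K, Cazenave A and Balmino G 1974 \emph{Rev. Geophys. Space Phys.} {\bf 12} 421

Lense J and Thirring H 1918 \emph{Phys. Z.} {\bf 19} 156

Pavlis E C and Iorio L 2002 \emph{Int. J. Mod. Phys. D} {\bf 11} 599
\par}

\end{document}
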